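\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\sC}{\mathsf C}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fr}{^{(1)}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[A short proof of descent on resolutions with conical slices]{A short proof of descent for the Brauer classes of 1-forms on resolutions with conical slices}
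\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p$, a 1-form $\alpha$ on the Frobenius twist of a smooth variety $X$ determines an Azumaya algebra $\D_{X,\alpha}$. Kubrak and Travkin proved that a general reduction $\pi:X\to Y$ of a resolution with conical slices is a strictly positive resolution with conical slices, and that all the classes $[\D_{X,\alpha}]$ descend to $Y\fr$. We give a short proof of both statements. The main point is that the inverse Cartier operator induces a Frobenius-linear endomorphism of one coherent module, that of 1-forms on $X$ modulo K\"ahler differentials on $Y$. Descent follows if this endomorphism is nilpotent. Nilpotence can be checked one point at a time, where it becomes a statement about a finite-dimensional graded vector space.
\end{abstract}

\maketitle
\tableofcontents

\subsection{Motivation}
Let $\pi:X\to Y$ be a resolution of an affine variety in characteristic $p$. By Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR}, crystalline differential operators on $X$ form an Azumaya algebra on $T^*X\fr$. Its restriction to the graph of a 1-form $\alpha$ is an Azumaya algebra $\D_{X,\alpha}$ on $X\fr$. For symplectic $X$, algebras of this kind describe quantizations of $X$ up to Morita equivalence (see Bogdanova and Vologodsky \cite{BV}). They need not split. However, if the class $[\D_{X,\alpha}]$ \emph{descends}, meaning that it lies in the image of $\Br(Y\fr)\to\Br(X\fr)$, then they split after a twist by an algebra from the base. This is what one needs in order to construct global derived equivalences.

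Kubrak and Travkin \cite{KT} proved descent for general reductions of \emph{resolutions with conical slices}. They also showed that this class contains the usual resolutions of Slodowy slices, quiver varieties and hypertoric varieties. Their proof of descent is the only one we know of. It uses gerbes and Picard stacks, a tower of obstruction sheaves on the successive Frobenius twists of $Y$, a theory of totally positive forms, and three inductions on dimension. The aim of this note is to prove the same theorem with one module, one endomorphism and one induction.

\subsection{Plan of the paper}
We prove the main theorem of \cite{KT} (Theorem 6.2.4 there) in full. The terms in it are defined in Sect.~\ref{definitions}.

\begin{thm}[Kubrak--Travkin]\label{main}
Let $R$ be a domain, finitely generated and flat over $\mathbb Z$, and put $S=\Spec R$. Let $\pi:\mathcal X\to\mathcal Y$ be a morphism of $S$-schemes of finite type whose geometric generic fiber is a resolution with conical slices. Then one can find a non-empty \'etale $S$-scheme $S'$ such that at every geometric point $s$ of $S'$:
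\begin{itemize}
\item $\pi_s:X_s\to Y_s$ is a strictly positive resolution with conical slices;
\item if $s$ has positive characteristic, then $[\D_{X_s,\alpha}]$ descends to $Y_s\fr$ for every 1-form $\alpha$ on $X_s\fr$.
\end{itemize}
\end{thm}

In Sect.~\ref{operators} we check that $[\D_{X,\alpha}]$ descends when $\alpha=\omega-\sC\omega+\pi^*\theta$, where $\sC$ is the Cartier operator. This is done with an explicit isomorphism of algebras, so the additivity of $\alpha\mapsto[\D_{X,\alpha}]$ is not needed.

Sect.~\ref{obstruction} contains the main simplification. For $Y=\Spec A$ we show that $\sC^{-1}$ induces a Frobenius-linear endomorphism $\Phi$ of the finitely generated $A$-module
$$
Q_\pi=H^0(X,\Omega^1_X)\big/\langle a\,db\ :\ a,b\in A\rangle .
$$
All classes descend if $\Phi$ is nilpotent, and $\Phi$ is nilpotent as soon as it is nilpotent on each fiber of $Q_\pi$. This replaces the tower of obstruction sheaves. It also removes all slices, products and inductions from the proof of descent.

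Sect.~\ref{conical} and Sect.~\ref{weights} are devoted to the first assertion of the theorem. Positivity of the weights of 1-forms in characteristic 0 is read off from the open Bia\l ynicki-Birula cell; in \cite{KT} it is proved by combining reduction modulo $p$ with analytification. A single induction then gives every point of a general reduction a conical neighbourhood on which \emph{all} 1-forms have positive weights. We therefore never need to study how strict positivity behaves under products or \'etale maps. The slices are just level sets of homogeneous functions.

In Sect.~\ref{descent} we finish the proof by noting that $\Phi$ multiplies weights by $p$.

\subsection{Remaining questions}
The pair $(Q_\pi,\Phi)$ is defined without any torus action. This suggests a question which we do not address.

\medskip
\noindent{\bf Question.} Let $\pi$ be any resolution of a normal affine variety in characteristic 0 with $R^1\pi_*\cO_X=R^2\pi_*\cO_X=0$. Is $\Phi$ nilpotent for a general reduction of $\pi$?

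\subsection{Acknowledgements}
The definitions and several ideas come from \cite{KT}. These are the surjectivity of $\sC$ on global forms, the plan of reaching a K\"ahler differential by taking Cartier preimages of growing weight, the descent of K\"ahler differentials through an affine space, and the induction over slices. Lemmas \ref{transport} and \ref{cancel} are short forms of arguments in \cite[4.4, 4.5]{KT}. No result of \cite{KT} is assumed below.

The relation between $\omega-\sC\omega$ and the Brauer group is explained by Ogus and Vologodsky \cite[Sect.~4]{OV}. Lemma \ref{pointwise} is a standard fact from the theory of crystals of B\"ockle and Pink \cite{BP} (see also \cite[Ch.~1]{Ta}), and we include its proof. Kawakami and Witaszek \cite{KW} use iterated inverse Cartier operators to compare K\"ahler differentials with the Du Bois complex. The use of Hodge symmetry to show that forms vanish along the fibers of a resolution of rational singularities is known from Namikawa \cite{Na} and Campana--Flenner \cite{CF}.

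\section{Cartier operator and differential operators}\label{operators}

\subsection{Cartier operator}
Throughout, $\kk$ is an algebraically closed field, $\kk$-schemes are separated and of finite type, and their points are closed points. In Sect.~\ref{operators} and Sect.~\ref{obstruction} the characteristic is $p>0$. The projection $X\fr\to X$ is an isomorphism of abstract schemes, functorial in $X$. We use it to identify forms and Brauer classes on $X\fr$ with those on $X$, and drop the twist from the notation.

Let $X$ be smooth. Cartier's theorem \cite[Theorem 7.2]{Ka1} gives exact sequences of Zariski sheaves of abelian groups
\begin{equation}\label{cartier}
0\to\cO_X\xrightarrow{f\mapsto f^p}\cO_X\xrightarrow{d}\mathcal B\to0,
\qquad
0\to\mathcal B\to\Omega^1_{X,cl}\xrightarrow{\sC}\Omega^1_X\to0,
\end{equation}
where $\mathcal B$ and $\Omega^1_{X,cl}$ are the sheaves of locally exact and of closed 1-forms. The operator $\sC$ commutes with \'etale pull-back and satisfies $\sC(f^p\omega)=f\,\sC\omega$ and $\sC(f^{p-1}df)=df$. For a vector field $\partial$, write $\partial^{[p]}$ for its $p$-th power as a derivation. Then \cite[7.1]{Ka2}
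\begin{equation}\label{formula}
\big((\sC\omega)(\partial)\big)^p=\omega(\partial^{[p]})-\partial^{p-1}(\omega(\partial)).
\end{equation}

\subsection{Azumaya algebras $\D_{X,\alpha}$}
Let $\D_X$ be the enveloping algebra of the tangent Lie algebroid of $X$. It is an Azumaya algebra on $T^*X\fr$, whose functions act through the central elements $f^p$ and $\partial^p-\partial^{[p]}$ \cite[Theorem 2.2.3]{BMR}. Its restriction to the graph of a 1-form $\alpha$ is
$$
\D_{X,\alpha}=\D_X\big/\big(\partial^p-\partial^{[p]}-\alpha(\partial)^p\big)_{\partial}.
$$
Let $g:X\to Z$ be a morphism of smooth varieties. The transfer bimodule $g^*\D_Z$ is a Morita equivalence between the pull-backs of $\D_X$ and $\D_Z$ to $(X\times_ZT^*Z)\fr$ \cite[Proposition 3.7]{BeBr}. Restricting to the section given by a 1-form $\lambda$ on $Z$, we get
\begin{equation}\label{functorial}
[\D_{X,g^*\lambda}]=g^*[\D_{Z,\lambda}].
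\end{equation}

\begin{lem}\label{descends}
Let $\pi:X\to Y=\Spec A$ be a morphism with $X$ smooth. Suppose that $\alpha=\omega-\sC\omega+\pi^*\theta$, where $\omega$ is a closed 1-form on $X$ and $\theta\in\Omega^1_A$. Then $[\D_{X,\alpha}]$ descends to $Y$.
\end{lem}

\begin{proof}
Since $\omega$ is closed, there is an automorphism of $\D_X$ that fixes functions and sends $\partial$ to $\partial+\omega(\partial)$. By \eqref{formula} and Jacobson's identity $(\partial+f)^p=\partial^p+f^p+\partial^{p-1}(f)$, it adds $\big((\omega-\sC\omega)(\partial)\big)^p$ to $\partial^p-\partial^{[p]}$. Hence it induces an isomorphism $\D_{X,\alpha}\simeq\D_{X,\pi^*\theta}$.

Write $\theta=\sum_{i=1}^na_i\,db_i$. Then $\theta=h^*\lambda$ for $h=(a_i,b_i):Y\to\Aff^{2n}$ and $\lambda=\sum x_i\,dy_i$. By \eqref{functorial} for $g=h\circ\pi$, our class is the pull-back of the class of the Azumaya algebra $h^*\D_{\Aff^{2n},\lambda}$ on $Y$.
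\end{proof}

\section{The obstruction to descent}\label{obstruction}

\subsection{Module $Q_\pi$}
A \emph{resolution} is a proper birational morphism $\pi:X\to Y$ with $X$ smooth. We allow $X$ to be disconnected. In any characteristic we will use the condition
\begin{equation}\label{R}
\cO_Y\xrightarrow{\sim}\pi_*\cO_X,\qquad R^1\pi_*\cO_X=R^2\pi_*\cO_X=0.\tag{R}
\end{equation}
The property of being a resolution satisfying \eqref{R} is local on $Y$ in the smooth topology.

In this section $\pi$ is a resolution satisfying \eqref{R}, and $Y=\Spec A$. Put $M=H^0(X,\Omega^1_X)$, let $M_{cl}\subset M$ be the subgroup of closed forms, and let
$$
Q_\pi=\operatorname{Coker}(\pi^*:\Omega^1_A\to M).
$$
This $A$-module is finitely generated because $\pi$ is proper. We write $[\omega]\in Q_\pi$ for the class of $\omega\in M$. An additive map $\Phi$ between $A$-modules is called \emph{$p$-linear} if $\Phi(aq)=a^p\Phi(q)$.

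\begin{prop}\label{Phi}
There is a unique $p$-linear endomorphism $\Phi$ of $Q_\pi$ such that $\Phi[\sC\omega]=[\omega]$ for all $\omega\in M_{cl}$.
\end{prop}

\begin{proof}
By \eqref{R}, the first sequence in \eqref{cartier} gives $H^0(X,\mathcal B)=dA$ and $H^1(X,\mathcal B)=0$. The second one then shows that $\sC:M_{cl}\to M$ is surjective with kernel $dA$. Since $dA$ maps to zero in $Q_\pi$, the rule $\sC\omega\mapsto[\omega]$ defines an additive map $M\to Q_\pi$. It is $p$-linear because $a\,\sC\omega=\sC(a^p\omega)$. It kills $a\,db=\sC(a^pb^{p-1}db)$, so it factors through $Q_\pi$.
\end{proof}

\begin{cor}\label{criterion}
If $[\alpha]\in(\Phi-1)Q_\pi$, then $[\D_{X,\alpha}]$ descends to $Y$. In particular, if $\Phi$ is nilpotent, then $[\D_{X,\alpha}]$ descends for every $\alpha$.
\end{cor}

\begin{proof}
Let $[\alpha]=\Phi q-q$, and write $q=[\sC\omega]$ with $\omega$ closed. Then $[\alpha]=[\omega-\sC\omega]$, and Lemma \ref{descends} applies. If $\Phi$ is nilpotent, then $\Phi-1$ is bijective.
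\end{proof}

\subsection{Fibers of $Q_\pi$}\label{fibers}
For a point $y\in Y$, the map $\Phi$ preserves $\m_yQ_\pi$. So it acts on the finite-dimensional vector space $Q_\pi(y)=Q_\pi/\m_yQ_\pi$.

This action depends only on an \'etale neighbourhood of $y$. Indeed, let $U=\Spec B\to Y$ be \'etale, let $u\in U$ lie over $y$, and let $\pi_U$ be the base change of $\pi$. Flat base change and the equality $\Omega^1_B=\Omega^1_A\otimes_AB$ give $Q_{\pi_U}=Q_\pi\otimes_AB$. Thus pull-back is an isomorphism $Q_\pi(y)\simeq Q_{\pi_U}(u)$. It commutes with $\Phi$ because pull-back commutes with $\sC$.

\begin{lem}\label{pointwise}
If $\Phi$ is nilpotent on $Q_\pi(y)$ for every point $y\in Y$, then it is nilpotent on $Q_\pi$.
\end{lem}

\begin{proof}
Suppose that $Q=Q_\pi$ has $r$ generators, so that $\dim Q_\pi(y)\le r$. The images of the powers of $\Phi$ in $Q_\pi(y)$ are subspaces, and they decrease strictly until they vanish. Hence $\Phi^rQ\subset\m_yQ$ for all $y$.

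Choose a primary decomposition $0=\bigcap_iN_i$ in $Q$, where $N_i$ is $\p_i$-primary. Choose $n$ with $\p_i^{p^n}Q\subset N_i$ for all $i$. Let $q\in\Phi^rQ$ and fix $i$. There is $a\notin\p_i$ such that $(Q/\p_iQ)[a^{-1}]$ is free over the domain $(A/\p_i)[a^{-1}]$. The image of $q$ in this free module vanishes at every point, so it is zero by the Nullstellensatz. Replacing $a$ by a power, we have $aq\in\p_iQ$. Therefore
$$
a^{p^n}\Phi^nq=\Phi^n(aq)\in\p_i^{p^n}Q\subset N_i .
$$
As $N_i$ is $\p_i$-primary, $\Phi^nq\in N_i$. This holds for every $i$, so $\Phi^{r+n}=0$.
\end{proof}

\begin{rem}
Corollary \ref{criterion} also gives the \'etale local descent under \eqref{R} proved in \cite[Sect.~2]{KT}, with no use of formal geometry or Popescu's theorem. Choose generators $q_1,\dots,q_r$ of $Q_\pi$, and write $\Phi q_j=\sum_ib_{ij}q_i$ and $[\alpha]=\sum_ia_iq_i$. The equations $\sum_jb_{ij}x_j^p-x_i=a_i$ define an \'etale $Y$-scheme $U\subset\Aff^r\times Y$. It covers $Y$, since an \'etale endomorphism of the group $\mathbb G_a^r$ is surjective. Over $U$ we have $[\alpha]=(\Phi-1)\sum_jx_jq_j$. This remark is not used below.
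\end{rem}

\section{Conical neighbourhoods}\label{conical}

\subsection{Definitions}\label{definitions}
The characteristic of $\kk$ is now arbitrary. We recall the notions of \cite[4.2--4.4 and 5.3]{KT}.

Given a $\Gm$-action, a function or form $\omega$ has \emph{weight} $n$ if $t^*\omega=t^n\omega$ for all $t\in\kk^\times$. The action is \emph{separable} if every zero of the vector field it generates is a fixed point. In characteristic 0 this is automatic. A \emph{cone} is a scheme $Y=\Spec A$ with the $\Gm$-action given by a grading $A=\bigoplus_{n\ge0}A^n$ with $A^0=\kk$. Its unique fixed point $y_0$ is the \emph{central point}, and it lies in the closure of every orbit. A resolution $\pi:X\to Y$ is \emph{conical} if $Y$ is a cone, $\pi$ is $\Gm$-equivariant, and the actions on $X$ and $Y$ are separable.

Let $\pi:X\to Y$ and $\pi':X'\to Y'$ be proper morphisms, and let $y\in Y$, $y'\in Y'$ be points. An \emph{\'etale equivalence} $(\pi,y)\sim(\pi',y')$ consists of pointed \'etale maps
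$$
(Y,y)\leftarrow(U,u)\to(Y',y')
$$
and a $U$-isomorphism $X\times_YU\simeq X'\times_{Y'}U$.\footnote{In \cite{KT} one asks instead for a resolution $X''\to U$ with compatible \'etale maps to $X$ and $X'$. For resolutions this is the same thing: the maps from $X''$ to the two fiber products are \'etale, proper and birational, hence isomorphisms.} Equivalences are composed by taking fiber products. If $\pi'$ is a conical resolution and $y'$ is its central point, the equivalence is a \emph{conical neighbourhood} of $y$. In that case we shrink $U$ so that it is affine and $u$ is its only point over $y'$.

\begin{defn}
We call a resolution \emph{locally conical} if it satisfies \eqref{R} and every point of its base has a conical neighbourhood. A \emph{resolution with conical slices} is one that is both conical and locally conical.
\end{defn}

\begin{defn}\label{strict}
A 1-form on $X$ is \emph{positive} in a given conical neighbourhood if its pull-back to $X\times_YU$ is an $\cO(U)$-linear combination of pull-backs of 1-forms of positive weight on $X'$. A resolution with conical slices is \emph{strictly positive} if, for every $y\in Y$, every 1-form on $X$ is a finite sum of forms each of which is positive in some conical neighbourhood of $y$.
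\end{defn}

\begin{lem}\label{transport}
Let $(\pi,y)\sim(\pi',y_0')$, where $\pi'$ is a proper equivariant morphism to a cone $Y'$ with central point $y'_0$. Then every point of $Y'$ is \'etale equivalent to a point of $Y$. Consequently $\dim Y'\le\dim Y$. If $\pi$ is a resolution satisfying \eqref{R}, or is locally conical, then the same holds for $\pi'$.
\end{lem}

\begin{proof}
The image of $U$ in $Y'$ is an open neighbourhood of $y_0'$, so it meets every orbit. Points of one orbit are equivalent to each other. The properties in question are \'etale local on the base.
\end{proof}

\subsection{Passing to a slice}

\begin{lem}\label{cancel}
Let $\operatorname{char}\kk=0$ and let $\xi:Z\to W$ be proper. If $\id\times\xi:\Gm\times Z\to\Gm\times W$ is a locally conical resolution, then so is $\xi$.
\end{lem}

\begin{proof}
By smooth descent, $\xi$ is a resolution satisfying \eqref{R}. Given $w\in W$, choose a conical neighbourhood $\Gm\times W\leftarrow U\to Y'$ of $(1,w)$, with conical resolution $\pi'$. The map $U\to W$ is smooth of relative dimension 1. The cotangent space of $U$ at $u$ is spanned by the differentials of homogeneous functions of positive weight on $Y'$. So for one such function $h$, the form $dh$ generates $\Omega^1_{U/W}$ at $u$.

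By the Jacobian criterion, the subscheme $\{h=0\}\subset U$ is \'etale over $W$ at $u$. It is also \'etale over the cone $W'=\{h=0\}\subset Y'$. The pull-backs of $\xi$ and $\pi'$ to it are isomorphic, because this is already so over $U$. Hence $(\xi,w)\sim(\xi',y_0')$, where $\xi'$ is the base change of $\pi'$ to $W'$. By Lemma \ref{transport}, $\xi'$ is a resolution, and so we have found a conical neighbourhood of $w$.
\end{proof}

\section{$\Gm$-weights of 1-forms and general reductions}\label{weights}

Let us say that a conical resolution $X\to Y$ \emph{has positive weights} if it satisfies \eqref{R} and all weights of $H^0(X,\Omega^1_X)$ are positive.

\subsection{$\Gm$-weights in characteristic 0}
We use the theorem of Bia\l ynicki-Birula \cite[Theorems 2.1 and 4.1]{BB}, which by \cite{Su} applies to any smooth variety with a $\Gm$-action. It says that each connected component $E$ of the fixed locus is smooth, and that the points $x$ for which $\lim_{t\to0}tx$ exists and lies in $E$ form a locally closed subvariety $X_E$. Moreover, the limit map $\rho:X_E\to E$ is a morphism. Zariski locally on $E$ it is equivariantly isomorphic to a projection $V\times\Aff^m\to V$, where the coordinates on $\Aff^m$ have positive weights.

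\begin{prop}\label{char0}
In characteristic 0, every conical resolution satisfying \eqref{R} has positive weights.
\end{prop}

\begin{proof}
By \eqref{R} the smooth variety $X$ is connected. Since $\pi$ is proper and $Y$ is a cone, all limits $\lim_{t\to0}tx$ exist. So one of the finitely many $X_E$ is open and dense. The corresponding $E$ is closed in $\pi^{-1}(y_0)$, hence proper.

A 1-form of weight $\le0$ on $V\times\Aff^m$ is pulled back from $V$. Thus a form $\omega$ of weight $\le0$ on $X$ equals $\rho^*(\omega|_E)$ on $X_E$, and it suffices to show that $H^0(E,\Omega^1_E)=0$. By Hodge symmetry for smooth proper varieties \cite[5.3]{De}, this is equivalent to $H^1(E,\cO_E)=0$.

Let $a:E\to T$ be the Albanese map. The map $a^*:H^1(T,\cO_T)\to H^1(E,\cO_E)$ is bijective, being the differential of the isomorphism $\Pic^0(T)\simeq\Pic^0(E)$. A rational map from a smooth variety to an abelian variety is regular \cite[Theorem 3.1]{Mi}. So $a\circ\rho$ extends to a morphism $X\to T$, whose restriction to $E$ is $a$. Hence $a^*$ factors through $H^1(X,\cO_X)=0$.
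\end{proof}

\subsection{Reductions to characteristic $p$}
Let $R$ be as in Theorem \ref{main}, and let $\KK$ be an algebraic closure of its fraction field. Since $\operatorname{char}\KK=0$, the field $\KK$ is the filtered union of its \'etale $R$-subalgebras $R'$. A finite diagram of $\KK$-schemes has a model of finite type over some $R'$, and any two models become isomorphic after enlarging $R'$. We say that a property holds for a \emph{general reduction} if, after enlarging $R'$, it holds for the fibers at all geometric points $s$ of $\Spec R'$. Finitely many such properties can be arranged simultaneously.

Group actions, equivariant maps and Cartesian squares pass to general reductions. So do the properties of being separated, proper, smooth, \'etale, surjective or birational \cite[\S\S8, 9, 17.7]{EGA}.

\begin{lem}\label{central}
Let $\pi$ be a conical resolution over $\KK$ satisfying \eqref{R}. Then a general reduction of $\pi$ is a conical resolution with positive weights.
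\end{lem}

\begin{proof}
Choose a proper equivariant model $\mathcal X\to\mathcal Y=\Spec\mathcal A$ whose fibers are resolutions, with $\mathcal X$ smooth over $R'$, and with $\mathcal A$ non-negatively graded and $\mathcal A^0=R'$. On each of $\mathcal X$ and $\mathcal Y$, the non-fixed zeros of the generating vector field form a constructible set that misses the generic fiber. By Chevalley's theorem these sets become empty after localizing $R'$. This gives separability.

For $\mathcal F=\cO_{\mathcal X}$ or $\Omega^1_{\mathcal X/R'}$, the $\mathcal A$-modules $H^i(\mathcal X,\mathcal F)$ are finitely generated, and almost all of them are zero. By generic freeness we may assume that they are free over $R'$. They then commute with every base change, because the \v Cech complex is a bounded complex of flat modules with flat cohomology. The modules $H^1(\mathcal X,\cO)$ and $H^2(\mathcal X,\cO)$ are torsion-free and vanish over $\KK$, so they are zero. By Proposition \ref{char0}, the same applies to the part of $H^0(\mathcal X,\Omega^1_{\mathcal X/R'})$ of weight $\le0$. Finally, $\mathcal A\to H^0(\mathcal X,\cO)$ is a map of finitely generated $\mathcal A$-modules that is bijective over $\KK$. It becomes bijective after localizing $R'$.
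\end{proof}

The non-central points need an argument, because only finitely many conical neighbourhoods can be spread out at once.

\begin{prop}\label{reduction}
Let $\pi:X\to Y$ be a locally conical resolution over $\KK$. Then, for a general reduction $\pi_s$, every point of $Y_s$ has a conical neighbourhood with positive weights.
\end{prop}

\begin{proof}
We use induction on $\dim Y$, starting from the empty scheme. By quasi-compactness there are finitely many conical neighbourhoods $Y\leftarrow U_i\to Y_i'$ such that the $U_i$ cover $Y$. In a general reduction these diagrams make every point of $Y_s$ equivalent to a point of some $Y'_{i,s}$. By Lemma \ref{transport}, the resolutions of the $Y'_i$ are locally conical and have dimension at most $\dim Y$. So we may assume that $\pi$ is conical.

Lemma \ref{central} takes care of the central point. For the other points, let $f_1,\dots,f_m$ be homogeneous generators of $\cO(Y)$, of weights $d_j>0$. Let $\xi_j$ be the base change of $\pi$ to $W_j=\{f_j=1\}\subset Y$. The action map
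\begin{equation}\label{action}
\Gm\times W_j\to\{f_j\ne0\}\subset Y
\end{equation}
is the base change of $t\mapsto t^{d_j}$ along $f_j:\{f_j\neq0\}\to\Gm$, so it is \'etale and surjective. By equivariance, the pull-back of $\pi$ along it is $\id\times\xi_j$. Hence $\id\times\xi_j$ is locally conical, and by Lemma \ref{cancel} so is $\xi_j$. As $\dim W_j<\dim Y$, the induction hypothesis applies to $\xi_j$.

In a general reduction, the maps \eqref{action} are \'etale and cover the complement of the central point. So every non-central point of $Y_s$ is equivalent to a point of some $\Gm\times W_{j,s}$. It is therefore equivalent to the central point of
$$
\id\times\xi':\Aff^1\times Z'\to\Aff^1\times W',
$$
where $\xi'$ is a conical resolution with positive weights and the coordinate $x$ on $\Aff^1$ is given weight 1. The actions on these products are separable, and \eqref{R} holds. All weights of
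$$
H^0(\Aff^1\times Z',\Omega^1)=\big(\kk_s[x]\otimes H^0(Z',\Omega^1)\big)\oplus\big(\kk_s[x]\,dx\otimes\cO(W')\big)
$$
are positive, where $\kk_s$ is the field of $s$. This is the required neighbourhood.
\end{proof}

\section{Descent for resolutions with conical slices}\label{descent}

\subsection{Strictly positive resolutions}
The next statement recovers \cite[Theorem 6.2.3]{KT}. There is no restriction on $p$.

\begin{thm}\label{positive}
Let $\pi:X\to Y$ be a strictly positive resolution with conical slices in characteristic $p>0$. Then $\Phi$ is nilpotent on $Q_\pi$, and all classes $[\D_{X,\alpha}]$ descend to $Y$.
\end{thm}

\begin{proof}
Fix $y\in Y$ and a conical neighbourhood $(\pi,y)\sim(\pi',y_0')$. By Lemma \ref{transport}, $\pi'$ satisfies \eqref{R}. By Sect.~\ref{fibers} we have an isomorphism $Q_\pi(y)\simeq Q_{\pi'}(y_0')$ commuting with $\Phi$. The second space is finite-dimensional and graded by weights.

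Every $t\in\kk^\times$ is an automorphism of $\pi'$, so it commutes with $\Phi$. If $q$ has weight $n$, then
$$
t^*\Phi q=\Phi(t^nq)=t^{pn}\Phi q .
$$
Thus $\Phi$ multiplies weights by $p$, and some power of it kills the part of $Q_{\pi'}(y_0')$ of positive weight. In particular, if a form is positive in this neighbourhood, its class in $Q_\pi(y)$ is killed by a power of $\Phi$.

By Definition \ref{strict}, such classes span $Q_\pi(y)$ as the neighbourhood varies. So $\Phi$ is nilpotent on $Q_\pi(y)$ for every $y$. Now apply Lemma \ref{pointwise} and Corollary \ref{criterion}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The morphism $\mathcal X\to\mathcal Y$ is a model of its geometric generic fiber. Apply Lemma \ref{central} and Proposition \ref{reduction} to that fiber. We obtain a non-empty \'etale $S$-scheme $S'=\Spec R'$ such that, for every geometric point $s$ of $S'$, the map $\pi_s$ is a conical resolution satisfying \eqref{R}, and every point of $Y_s$ has a conical neighbourhood $Y_s\leftarrow U\to Y'$ with positive weights. In particular, $\pi_s$ is a resolution with conical slices.

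For such a neighbourhood, flat base change gives
$$
H^0(X_s\times_{Y_s}U,\Omega^1)=\cO(U)\otimes_{\cO(Y')}H^0(X',\Omega^1).
$$
So every 1-form on $X_s$ is positive in it, and $\pi_s$ is strictly positive. This proves the first assertion. The second follows from Theorem \ref{positive}.
\end{proof}

\end{document}
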